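\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}
\title{Separations of arbitrary order in Haj\'{o}s graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haj\'os conjectured that four colors suffice for every graph without a $K_5$-subdivision. A counterexample with as few vertices as possible is a {\it Haj\'os graph}. Xie, Xie, Yu, and Yuan proved that a side of a 4-separation in a Haj\'os graph has at most five vertices if it can be drawn in a disc with the cut on the boundary. We treat separations of every order. We show that a side drawn in this way is always 5-outerplanar. We then show that a side of a $k$-separation which becomes planar after the deletion of $s$ edges has at most $c(k+2s)$ vertices, wherever the vertices of the cut lie. The constant $c$ is explicit but very large. Finally, we show that the bound five for 4-separations holds with no planarity assumption when two vertices of the cut each have at most one neighbor in the interior of the side.

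\bigskip

AMS Subject Classification: 05C10, 05C15, 05C40, 05C83

Keywords: Coloring, graph subdivision, separation, wheels, tree-width
\end{abstract}

\newpage
\section{Introduction}

A planar graph contains no subdivision of $K_5$, and it is 4-colorable by the Four Color Theorem \cite{AH89,RSST}. Haj\'os conjectured that the first property alone implies the second and, more generally, that graphs with no $K_{t+1}$-subdivision are $t$-colorable (see \cite{Th05} for the history). This is true for $t\le 3$. Catlin \cite{Ca79} found counterexamples for all $t\ge 6$, and the cases $t=4,5$ are undecided. For $t=4$, Gir\~ao et al.\ \cite{Dom} recently showed that a graph which is not 4-colorable contains a subdivision of $K_5$ or of the graph obtained from $K_5$ by splitting one vertex into two adjacent vertices of degree 3.

We study the case $t=4$. A {\it Haj\'os graph} is a graph with the least possible number of vertices among those that contain no $K_5$-subdivision and have no 4-coloring. Yu and Zickfeld \cite{Yu06} proved that Haj\'os graphs are 4-connected. They are not 5-connected, by the proof of the Kelmans--Seymour conjecture due to He, Wang, and Yu \cite{KSC}. Sun and Yu \cite{Su16} showed that each 4-cut of a Haj\'os graph leaves exactly two components.

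A {\it $k$-separation} of a graph $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs with union $G$ and with exactly $k$ common vertices, neither of which contains the other. For a graph $H$ and $S\subseteq V(H)$, the pair $(H,S)$ is {\it planar} if $H$ can be drawn without crossings in a closed disc with $S$ on the boundary. Xie, Xie, Yu, and Yuan \cite{XXYY20}, building on their paper \cite{XXYY19}, proved the following.

\begin{theo}[\cite{XXYY20}]\label{old}
Let $(G_1,G_2)$ be a 4-separation of a Haj\'os graph. If $(G_1,V(G_1\cap G_2))$ is planar then $|V(G_1)|\le 5$.
\end{theo}

This theorem has three hypotheses: the cut has four vertices, $G_1$ is planar, and the cut lies on one face. Our main result bounds $|V(G_1)|$ without any of them.

\begin{theo}\label{main}
Let $(G_1,G_2)$ be a $k$-separation of a Haj\'os graph, where $k$ is arbitrary.
\begin{itemize}
\item[$(i)$] If $G_1$ is drawn without crossings in a closed disc with $V(G_1\cap G_2)$ on the boundary, then no vertex lies inside five disjoint cycles of $G_1$.
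\item[$(ii)$] If $G_1$ can be made planar by deleting $s\ge 0$ edges, then
$$|V(G_1)|\le c\,(k+2s),\qquad\mbox{where } c=2^{2^{2^{2^{45}}}}.$$
\end{itemize}
\end{theo}

Part $(i)$ says that $G_1$ is 5-outerplanar: nothing is left after the vertices on the outer face are deleted five times. Part $(ii)$ is a linear isoperimetric inequality, of the kind studied by Postle and Thomas \cite{PT18} for other coloring problems. Our second result keeps the exact conclusion of Theorem~\ref{old} and assumes nothing about drawings.

\begin{theo}\label{second}
Let $(G_1,G_2)$ be a 4-separation of a Haj\'os graph. If two vertices of $V(G_1\cap G_2)$ each have at most one neighbor in $V(G_1)\setminus V(G_2)$, then $|V(G_1)|\le 5$.
\end{theo}

These results fall short in two ways. First, one would like every 4-separation of a Haj\'os graph to have a side with at most five vertices. This problem motivates the work of Hayashi, Kawarabayashi, and Yoo \cite{HKY}, and we do not solve it. Second, $c$ is far too large for computation. Its explicitness matters nonetheless: all Haj\'os graphs have the same order, so $(ii)$ would say nothing with an unspecified constant.

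For Theorem~\ref{main}$(i)$ we follow the plan of \cite{XXYY20}, which is to extend a wheel by four disjoint paths and then join these in two crossing pairs. Krakovski, Stephens, and Zha \cite{KSZ} found $K_5$-subdivisions in a related setting, that of 5-connected graphs of large face-width. In Section 2 we show that two cycles around the wheel suffice to produce the crossing pairs, however large the cut is. In Section 3 we bound sides of small order and small tree-width, and in Section 4 we finish the proof of Theorem~\ref{main}. Those two sections adapt the replacement and decomposition methods used for kernelization in \cite{Meta,FLST}. Section 5 proves Theorem~\ref{second} by permuting colors across a small cut, a classical device in the study of critical graphs (see \cite{To74}).

Let $G$ be a graph. A {\it side} of $G$ is a pair $(H,S)$, where $H\subseteq G$ and $S\subseteq V(H)$, such that $H$ contains every edge of $G$ with an end in $V(H)\setminus S$. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. Let $G_A$ be the graph on $A\cup N(A)$ formed by the edges with an end in $A$. We call $A$ {\it flat} if $(G_A,N(A))$ is planar. A {\it patch} of $G$ is a plane subgraph $D$ whose outer face is bounded by a cycle $C$ such that $(D,V(C))$ is a side. The word ``inside'' always means strictly inside.

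Suppose that a side $(H,S)$ is drawn in a closed disc with $S$ on the boundary, and let $w\in V(H)\setminus S$. Suppose also that $H$ has a cycle whose inside contains $w$, the edges at $w$, and nothing else. This cycle, together with $w$ and its edges, is the {\it wheel} $W$ with {\it center} $w$. As in \cite{XXYY20}, $W$ is {\it good} if $V(W)\cap S\subseteq N(w)$.

\section{Wheels inside nested cycles}

We begin with the known facts that we need. The first combines \cite{Yu06} with the Four Color Theorem, and we use it without further mention.

\begin{lem}\label{4conn}
Haj\'os graphs are 4-connected and nonplanar.
\end{lem}

\begin{lem}\label{flat}
Let $A$ be a nonempty flat set in a Haj\'os graph $G$.
\begin{itemize}
\item[$(a)$] $|N(A)|\ge 4$, and $|N(A)|\ge 5$ if $|A|\ge 2$.
\item[$(b)$] If $|N(A)|=5$ and $|A|=3$, then any vertex adjacent to all of $A$ has degree at least 5 in $G$.
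\item[$(c)$] If $|N(A)|=5$ and $|A|\ge 5$, then $(G_A,N(A))$ has a drawing in a disc with a good wheel.
\end{itemize}
\end{lem}

\begin{proof}
If $|N(A)|\le 3$ then $V(G)=A\cup N(A)$ by 4-connectedness, and $G$ is planar, a contradiction. Since $G\ne G_A$, the pair $(G_A,G-A)$ is a separation. So the rest of $(a)$ is Theorem~\ref{old}. Note that $N(A)$ is independent in $G_A$. Part $(b)$ is contained in \cite[Lemma 2.4]{XXYY19}. Part $(c)$ is contained in the main theorem of \cite{XXYY19}, as stated in \cite[Lemma 2.2]{XXYY20}; the exceptional graphs there have at most nine vertices.
\end{proof}

We also need the two paths theorem, in the form given by Seymour \cite{Se80}.

\begin{lem}\label{2link}
Let $x_1,x_2,x_3,x_4$ be distinct vertices of a graph $H$ which has no two disjoint paths from $x_1,x_2$ to $x_3,x_4$, respectively. Then there are disjoint sets $A_1,\ldots,A_m\subseteq V(H)\setminus\{x_1,x_2,x_3,x_4\}$, where $m\ge 0$, such that
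\begin{itemize}
\item no edge joins two of these sets, and $|N_H(A_i)|\le 3$ for each $i$, and
\item $(J,\{x_1,x_2,x_3,x_4\})$ is planar, where $J$ is obtained from $H$ by deleting each $A_i$ and making each $N_H(A_i)$ a clique.
\end{itemize}
\end{lem}

Finally, we use the standard description of cuts in plane graphs by curves.
\begin{itemize}
\item[$(*)$] Let $H$ be drawn in a closed disc with $S$ on the boundary, let $w\in V(H)\setminus S$, and let $K\subseteq V(H-w)$ meet every path from $w$ to $S$. Then some simple closed curve meets the drawing only in vertices of $K$, and has $w$ but no vertex of $S$ inside it.
\end{itemize}
If $(H,S)$ is a side of $G$, then the vertices inside such a curve form a flat set.

The next lemma is a version of \cite[Lemma 2.3]{XXYY20} for cuts of any size. The use of Menger's theorem and of a curve around the center comes from there.

\begin{lem}\label{extend}
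Let $(H,S)$ be a side of a Haj\'os graph $G$, drawn in a closed disc with $S$ on the boundary. Let $W$ be a good wheel with center $w$. Then one of the following holds:
\begin{itemize}
\item[$(i)$] $H$ has four disjoint paths from $N(w)$ to $S$, each meeting $W$ only in its first vertex and $S$ only in its last vertex.
\item[$(ii)$] Some proper subset $A$ of $V(H)\setminus S$ is flat and satisfies $|N(A)|=5$ and $|A|\ge 5$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U=V(W-w)\setminus N(w)$, so that $U\cap S=\emptyset$. Suppose $(i)$ fails. By Menger's theorem in $H-(U\cup\{w\})$, there is a set $Z$ of at most three vertices of this graph such that $Z\cup U$ meets every path in $H$ from $w$ to $S$.

In the faces at $w$, draw an auxiliary edge from $w$ to each vertex of $U$. The set $Z\cup U$ still meets every path from $w$ to $S$. Let $\gamma$ be a curve given by $(*)$ for the enlarged drawing. If $\gamma$ contains at most one vertex of $U$ then, by Lemma~\ref{flat}$(a)$, $w$ is the only vertex inside $\gamma$. Then $N(w)\subseteq Z$, which is impossible.

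So $\gamma$ contains at least two vertices of $U$. The auxiliary edges to these vertices divide the inside of $\gamma$ into regions, which we call {\it sectors}. The boundary of a sector $\Sigma$ contains $w$, two vertices of $U$, and some number $j(\Sigma)$ of vertices of $Z$. The numbers $j(\Sigma)$ have sum at most 3. The vertices inside a sector form a flat set, and each edge of $G$ at $w$ is drawn in one sector.

\begin{itemize}
\item[(1)] If $j(\Sigma)\le 1$ then $\Sigma$ contains at most $j(\Sigma)$ edges of $G$ at $w$.
\end{itemize}
This is clear if there is no vertex inside $\Sigma$. Otherwise, by Lemma~\ref{flat}$(a)$, $j(\Sigma)=1$ and there is exactly one such vertex $y$, which is adjacent to all four vertices on the boundary of $\Sigma$. The two edges from $y$ to $U$ separate $w$ in $\Sigma$ from the boundary vertex in $Z$. So $wy$ is the only edge of $G$ at $w$ in $\Sigma$. $\Box$

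\medskip

Since $w$ has degree at least 4, it follows from (1) that some sector $\Sigma$ has $j:=j(\Sigma)\in\{2,3\}$. The other sectors together contain at most $3-j$ edges of $G$ at $w$, so $\Sigma$ contains at least $j+1$. Let $w,u,z_1,\ldots,z_j,u'$ be the vertices on the boundary of $\Sigma$ in cyclic order. Let $I$ be the set of vertices inside $\Sigma$, and let $A=I\cup\{w\}$. Since $u,u'\notin N(w)$, we have $I\ne\emptyset$.

The graph $G_A$ is drawn in the closure of $\Sigma$, apart from at most one pendant edge at $w$. Hence $A$ is flat and $|N(A)|\le (j+2)+(3-j)=5$. Equality holds by Lemma~\ref{flat}$(a)$. In particular, each of $u,u'$ has a neighbor in $I$.

\begin{itemize}
\item[(2)] $w$ is adjacent to none of $z_1,\ldots,z_j$.
\end{itemize}
For, an edge $wz_i$ divides $\Sigma$ into two regions, with $i+2$ and $j-i+3$ boundary vertices. The first contains a neighbor of $u$ in $I$, and the second contains a neighbor of $u'$ in $I$. By Lemma~\ref{flat}$(a)$, this forces $j=3$, $i=2$, and $|I|=2$. But then $N(w)\subseteq I\cup\{z_2\}$, a contradiction. $\Box$

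\medskip

By (2), $w$ has at least $j+1$ neighbors in $I$. Suppose $|I|\le 3$. Then $j=2$, $|I|=3$, and $w$ is a vertex of degree 4 adjacent to all of $I$. As $|N(I)|=5$ by Lemma~\ref{flat}$(a)$, this contradicts Lemma~\ref{flat}$(b)$. Hence $|A|\ge 5$. Since $u\notin A\cup S$, we have $(ii)$.
\end{proof}

The following lemma supplies the two remaining paths of a $K_5$-subdivision.

\begin{lem}\label{cross}
Let $D$ be a patch of a Haj\'os graph $G$, and let $C,C'$ be disjoint cycles in $D$ with $C$ inside $C'$. Let $Y$ and $\{x_1,x_2,x_3,x_4\}$ be disjoint sets of vertices inside $C$. Suppose $G-Y$ has four disjoint paths from $\{x_1,x_2,x_3,x_4\}$ to $C'$. Then $G-Y$ has two disjoint paths from $x_1,x_2$ to $x_3,x_4$, respectively.
\end{lem}

\begin{proof}
Each of the four given paths meets $C$, $C'$, and every cycle of $D$ that surrounds $C$ and lies in the closed region bounded by $C'$. So we may assume that this region is minimal subject to $C'$ being disjoint from $C$ and surrounding it. Let $I$ be the set of vertices inside $C'$. By minimality, no chord of $C'$ is drawn inside $C'$. Also $G[I]$ is connected, since a component not containing $C$ would have two neighbors on $C'$ and would yield a smaller region.

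Suppose the two paths do not exist, and let $A_1,\ldots,A_m$ and $J$ be given by Lemma~\ref{2link} for $G-Y$. Let $K$ be the vertex set of any component of any $G[A_i]$, and let $T=N(K)\setminus Y$. Thus $|T|\le 3$.

\begin{itemize}
\item[(1)] Neither $V(C)$ nor $V(C')$ is contained in $K\cup T$.
\end{itemize}
For, otherwise, each of the four given paths starts outside $K$ and meets $K\cup T$. So each meets $T$, which is impossible. $\Box$

\begin{itemize}
\item[(2)] $K\subseteq I$.
\end{itemize}
Some $x_i$ is not in $K\cup T$. So $K$ has a neighbor in $Y$, as $G$ is 4-connected. Thus $K$ has a vertex on or inside $C$. If $K\not\subseteq I$ then $K$ meets both $C$ and $C'$. One of these cycles has at most one vertex in $T$, and it avoids $Y$. Hence it is contained in $K\cup T$, contradicting (1). $\Box$

\begin{itemize}
\item[(3)] The graph $G/I$, obtained by contracting $I$ to a vertex $\omega$, is planar.
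\end{itemize}
By (2), $G-I\subseteq J$. By (1), and since no edge joins two of the sets $A_i$, some vertex $v_0$ of $C$ belongs to $J$. Let $v\in V(C')$ have a neighbor in $I$. Go from $v$ through $I$ until $C$ is first reached, and then along $C$ to $v_0$. This path avoids $Y$. Replace each of its passages through a set $A_i$ by an edge of the clique on the neighbors of $A_i$. We obtain a path in $J$ from $v$ to $v_0$ whose vertices other than $v$ lie in $I$. The union of these paths over all $v$, with $V(C')$ deleted, is connected. Contracting it shows that $G/I$ is a minor of the planar graph $J$. $\Box$

\medskip

Draw $G/I$ in the plane with $\omega$ inside $C'$. The edges at $\omega$ divide the inside of $C'$ into regions. Each region is bounded by two of these edges and a path $P\subseteq C'$, and whatever is drawn in that region attaches only to $P$. In $D$, no internal vertex of $P$ is incident with an edge inside $C'$. So $P$ lies on the boundary of a face of $D$ inside $C'$.

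Now replace $\omega$ by the part of $D$ inside $C'$, and redraw the contents of each region close to its path $P$ in the corresponding face of $D$. This gives a plane drawing of $G$, a contradiction.
\end{proof}

We now combine the last two lemmas.

\begin{lem}\label{depth}
In a patch of a Haj\'os graph, no vertex lies inside five disjoint cycles.
\end{lem}

\begin{proof}
Let $G$ be a Haj\'os graph. Suppose a vertex $w$ of a patch lies inside disjoint cycles $C_1,\ldots,C_5$, listed from the innermost to the outermost. Let $D_i$ be the patch bounded by $C_i$. Every vertex inside $C_1$ has three paths to $C_1$ that share only that vertex, so $D_1-w$ is 2-connected. Hence the face of $D_1-w$ containing $w$ is bounded by a cycle, and $w$ is the center of a wheel $W\subseteq D_1$. This wheel is good in the side $(D_3,V(C_3))$.

\begin{itemize}
\item[(1)] There is a flat set $A$ of vertices inside $C_3$ with $|N(A)|=5$ and $|A|\ge 5$.
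\end{itemize}
For, otherwise, Lemma~\ref{extend} gives four disjoint paths from $N(w)$ to $C_3$ that meet $W$ only in their first vertices. Call these vertices $x_1,x_2,x_3,x_4$, in cyclic order on $W-w$. Apply Lemma~\ref{cross} to $C_2,C_3$ and $Y=V(W)\setminus\{x_1,x_2,x_3,x_4\}$. The union of $W$ and the two resulting paths contains a $K_5$-subdivision with branch vertices $w,x_1,x_2,x_3,x_4$, a contradiction. $\Box$

\medskip

Choose $A$ minimal subject to (1). By Lemma~\ref{flat}$(c)$, $(G_A,N(A))$ has a drawing with a good wheel $W'$, say with center $w'$. By Lemma~\ref{extend} and the minimality of $A$, the graph $G_A$ has four disjoint paths $P_1,P_2,P_3,P_4$ from $N(w')$ to $N(A)$, each meeting $W'$ only in its first vertex and $N(A)$ only in its last vertex. Number them in the cyclic order of their first vertices on $W'-w'$, and let $s_i$ be the last vertex of $P_i$. Let $t$ be the fifth vertex of $N(A)$, and put $Y=A\cup\{t\}$. Note that $A\cup N(A)\subseteq V(D_3)$.

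\begin{itemize}
\item[(2)] $D_5-Y$ has four disjoint paths from $\{s_1,s_2,s_3,s_4\}$ to $C_5$.
\end{itemize}
Suppose not. By Menger's theorem, there is a set $Z\subseteq V(D_5)\setminus Y$ with $|Z|\le 3$ such that $Z\cup\{t\}$ meets every path in $D_5$ from $A$ to $C_5$. The set $A$ contains two adjacent vertices $a,a'$. Indeed, two vertices of $A$ with no neighbor in $A$ would have three common neighbors in $N(A)$, which is impossible as $A$ is flat. Apply $(*)$ to $(D_5,V(C_5))$, the vertex $a$, and the set $Z\cup\{t\}$. We obtain a flat set that contains $a$ and $a'$ and has at most four neighbors. This contradicts Lemma~\ref{flat}$(a)$. $\Box$

\medskip

By (2) and Lemma~\ref{cross}, applied to $C_4$ and $C_5$, the graph $G-Y$ has disjoint paths $Q_1,Q_2$ from $s_1,s_2$ to $s_3,s_4$, respectively. These meet $G_A$ only in their ends. Hence $W'\cup P_1\cup P_2\cup P_3\cup P_4\cup Q_1\cup Q_2$ contains a $K_5$-subdivision, a contradiction.
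\end{proof}

\section{Replacing one side of a separation}

Lemma~\ref{depth} limits the depth of a planar side, but a side of small depth may still be long. In this section we use the minimality of a Haj\'os graph to deal with that.

Let $(H,S)$ be a side, and fix an ordering $s_1,\ldots,s_m$ of $S$. The {\it type} of $(H,S)$ consists of
\begin{itemize}
\item the number $m$,
\item the set of tuples $(\sigma(s_1),\ldots,\sigma(s_m))$, over all colorings $\sigma$ of $H$ with colors $1,2,3,4$, and
\item the set of simple graphs $F$ on $\{1,\ldots,m+j\}$, where $0\le j\le 5$, such that $H$ contains a subdivision of $F$ in which $s_i$ represents $i$ for each $i\le m$.
\end{itemize}
Put $M=2^{22}$. The number of types with $m\le M$ is at most
$$(M+1)\cdot 2^{4^M}\cdot 2^{6\cdot 2^{\binom{M+5}{2}}}\le L:=2^{2^{M^2}}.$$

\begin{lem}\label{type}
Two sides of a Haj\'os graph that have the same type have the same number of vertices.
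\end{lem}

\begin{proof}
Suppose $(H,S)$ and $(H',S')$ are sides of the same type in a Haj\'os graph $G$, and $|V(H')|<|V(H)|$. Obtain $R$ from $G$ by deleting $E(H)$ and $V(H)\setminus S$. Obtain $G'$ from $R$ and a disjoint copy of $H'$ by identifying $S'$ with $S$ in the given orders, keeping one edge from each pair of parallel edges.

The restriction to $S$ of a 4-coloring of $G'$ would extend to $H$ and give a 4-coloring of $G$. So $G'$ is not 4-colorable. As $|V(G')|<|V(G)|$, the graph $G'$ contains a $K_5$-subdivision $K$.

The part of $K$ in the copy of $H'$, together with $S$, is a subdivision of a graph $F$ whose vertices are those of $S$ and the branch vertices of $K$ in that copy. Every cycle of $K$ contains at least three branch vertices, so $F$ is simple. Since the types agree, $H$ contains a subdivision of $F$ with $S$ in the same position. Together with the part of $K$ in $R$, it yields a $K_5$-subdivision in $G$, a contradiction.
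\end{proof}

We write $\tw(H)$ for the tree-width of $H$. Recall the constant $c$ from Theorem~\ref{main}.

\begin{lem}\label{bounded}
If $(H,S)$ is a side of a Haj\'os graph and $|S|+\tw(H)+1\le M$, then $|V(H)|\le c$.
\end{lem}

\begin{proof}
Take a rooted tree-decomposition of $H$ of minimum width in which each node has at most two children, and add $S$ to every bag. Each bag $B_x$ now has at most $M$ vertices. Let $H_x$ be the subgraph of $H$ induced by the bags at $x$ and its descendants. Then $(H_x,B_x)$ is a side. So by Lemma~\ref{type}, the numbers $n_x:=|V(H_x)|+M$ take at most $L$ different values.

Start at the root, and repeatedly move to a child $y$ with $n_y$ largest until a leaf is reached. A move from $x$ to $y$ satisfies $n_y\le n_x\le 2n_y$, and the value changes at most $L-1$ times. At the leaf the value is at most $2M$. Hence $|V(H)|\le 2^LM\le c$.
\end{proof}

Robertson, Seymour, and Thomas \cite{RST94} proved that a planar graph with no $r\times r$ grid minor has tree-width at most $6r-5$. This lets us use Lemma~\ref{depth} when $S$ does not lie on one face.

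\begin{lem}\label{width}
Let $(H,S)$ be a side of a Haj\'os graph such that $H$ is planar and $|S|\le k$, where $k\ge 1$ is real. Then $\tw(H)+1\le 128\sqrt{k}$.
\end{lem}

\begin{proof}
Let $q=\lfloor\sqrt{k}\rfloor+1$, and suppose $H$ has an $11q\times 11q$ grid minor. Draw $H$ on the sphere. Deletions and contractions give a drawing of the grid. This is the usual drawing up to homeomorphism, since the grid is a subdivision of a 3-connected graph.

Divide the grid into $q^2$ disjoint $11\times 11$ blocks. Each block has five nested disjoint cycles around its central vertex, and the outer cycles of the blocks bound disjoint discs. Each of these cycles lifts to a cycle of $H$ within the corresponding branch sets, and the lifted cycle separates the other branch sets in the same way. So there are $q^2>k$ disjoint closed discs, each bounded by the outermost of five disjoint cycles of $H$ around a vertex. One of these discs contains no vertex of $S$. The part of $H$ in that disc is a patch, contradicting Lemma~\ref{depth}.

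Thus $\tw(H)+1\le 66q-4\le 66\sqrt{k}+62\le 128\sqrt{k}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be a Haj\'os graph, and let $(G_1,G_2)$ be a $k$-separation of $G$. In a drawing as in $(i)$, no vertex of $V(G_1\cap G_2)$ lies inside a cycle of $G_1$. So every cycle of $G_1$ bounds a patch, and $(i)$ follows from Lemma~\ref{depth}.

For real $x\ge 1$, let $f(x)$ be the maximum of $|V(H)|$ over the sides $(H,S)$ of $G$ with $H$ planar and $|S|\le x$. Since $3\cdot 10^6+128\sqrt{3\cdot 10^6}<M$, Lemmas~\ref{bounded} and \ref{width} give

\begin{itemize}
\item[(1)] $f(x)\le c$ for $1\le x\le 3\cdot 10^6$.
\end{itemize}
We claim that
\begin{itemize}
\item[(2)] $f(x)\le c\,(x-700\sqrt{x})$ for $x\ge 10^6$.
\end{itemize}
We use induction on $\lfloor x\rfloor$. By (1), we may assume $x>3\cdot 10^6$. Let $(H,S)$ attain $f(x)$. By the separator property of tree-width \cite{RS86}, $H$ is the union of edge-disjoint subgraphs $H_1,H_2$ such that $Z:=V(H_1\cap H_2)$ has at most $\tw(H)+1$ vertices and each $H_i-Z$ contains at most $2|S|/3$ vertices of $S$. By Lemma~\ref{width}, $|Z|\le 128\sqrt{x}$.

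Let $S_i=Z\cup(S\cap V(H_i))$. Then $(H_i,S_i)$ is a side of $G$, and for some $\alpha\in[1/3,2/3]$,
$$|S_1|\le x_1:=\alpha x+128\sqrt{x}\quad\mbox{and}\quad |S_2|\le x_2:=(1-\alpha)x+128\sqrt{x}.$$
Both $x_1$ and $x_2$ lie between $10^6$ and $x-1$. Moreover,
$$\sqrt{x_1}+\sqrt{x_2}\ge \bigl(\sqrt{1/3}+\sqrt{2/3}\,\bigr)\sqrt{x}\ge 1.39\sqrt{x}.$$
So by induction,
$$f(x)\le f(x_1)+f(x_2)\le c\,(x+256\sqrt{x}-973\sqrt{x})\le c\,(x-700\sqrt{x}).\quad\Box$$

By (1) and (2), $f(x)\le cx$ for all $x\ge 1$. Now let $H$ be a planar graph obtained from $G_1$ by deleting $s$ edges. Let $S$ consist of $V(G_1\cap G_2)$ and the ends of the deleted edges. Then $(H,S)$ is a side of $G$, and $k\ge 1$ as $G$ is connected. Therefore $|V(G_1)|\le f(k+2s)\le c\,(k+2s)$, which proves $(ii)$. \qed

\section{Proof of Theorem~\ref{second}}

Suppose a 4-separation $(G_1,G_2)$ of a Haj\'os graph $G$ is a counterexample. Then $I:=V(G_1)\setminus V(G_2)$ has at least two vertices. Since $G$ is 4-connected, the two given vertices of the cut each have exactly one neighbor in $I$, and these neighbors are distinct. So the following holds with $j=2$, where $B=I$ and $Z$ consists of the other two vertices of the cut.

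\begin{itemize}
\item[(1)] $V(G)$ is the disjoint union of sets $A,B,Z$ such that $|Z|=4-j$, $j\ge 2$, and the edges between $A$ and $B$ form a matching $x_1y_1,\ldots,x_jy_j$ with $x_i\in A$ and $y_i\in B$.
\end{itemize}
Choose $A,B,Z$ satisfying (1) with $j$ maximum. The roles of $A$ and $B$ are now symmetric. Let $X=Z\cup\{x_1,\ldots,x_j\}$ and $Y=Z\cup\{y_1,\ldots,y_j\}$.

\begin{itemize}
\item[(2)] Each $z\in Z$ has at least two neighbors in $A$ and at least two in $B$.
\end{itemize}
Suppose $z$ has at most one neighbor in $B$. If it has a neighbor in $B\setminus Y$, then moving $z$ to $A$ increases $j$. Otherwise the three vertices of $Y\setminus\{z\}$ separate $B\setminus Y$ from $A$, so $B\subseteq Y$. Then each $y_i$ has all its neighbors in $Y\cup\{x_i\}$ and, having degree at least 4, is adjacent to $z$. This is a contradiction as $j\ge 2$. $\Box$

\begin{itemize}
\item[(3)] Write $X=\{p,q,r,s\}$ in any order. For each of the following conditions, $G[A\cup Z]$ has a 4-coloring $\sigma$ satisfying it:
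\begin{itemize}
\item[$(a)$] $\sigma(p)\ne\sigma(q)$ and $\sigma(r)\ne\sigma(s)$;
\item[$(b)$] $\sigma(p)\notin\{\sigma(q),\sigma(r)\}$, provided that $p\in Z$;
\item[$(c)$] $|\sigma(X)|\le 3$.
\end{itemize}
The same holds for $Y$ and $G[B\cup Z]$.
\end{itemize}
We have $N(B)=X$ and $|B|\ge 2$, so $B$ is not flat by Lemma~\ref{flat}$(a)$. Every nonempty subset of $B$ has at least four neighbors. Hence, by Lemma~\ref{2link}, $G_B$ has disjoint paths from $p$ to $q$ and from $r$ to $s$.

If $p\in Z$, then $G_B-s$ has paths from $p$ to $q$ and from $p$ to $r$ that share only $p$. For, otherwise, some vertex $v\ne p$ meets all paths from $p$ to $\{q,r\}$ in $G_B-s$. By (2), $p$ has a neighbor in $B\setminus\{v\}$. The set $\{p,s,v\}$ separates this neighbor from $\{q,r\}\setminus\{v\}$ in $G$, a contradiction.

Also, by 4-connectedness, any vertex of $B$ has four paths in $G_B$ to $X$ that share only that vertex.

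Now add to $G[A\cup Z]$ the edges $pq,rs$ in case $(a)$, the edges $pq,pr$ in case $(b)$, or a new vertex adjacent to all of $X$ in case $(c)$. The paths above show that $G$ contains a subdivision of the resulting graph, which therefore has no $K_5$-subdivision. It has fewer vertices than $G$, so it is 4-colorable. This gives $\sigma$. $\Box$

\medskip

Below, $\sigma$ denotes a coloring of $G[A\cup Z]$ and $\tau$ a coloring of $G[B\cup Z]$, both with colors $1,2,3,4$. Since $G$ is not 4-colorable,

\begin{itemize}
\item[(4)] if $\sigma$ and $\tau$ agree on $Z$, then $\sigma(x_i)=\tau(y_i)$ for some $i$.
\end{itemize}

{\it Case} 1. $j=4$.

By (3)$(a)$, choose $\sigma,\tau$ with $\sigma(x_1)\ne\sigma(x_2)$ and $\tau(y_1)\ne\tau(y_2)$. For each $i$, exactly 6 of the 24 permutations $\pi$ of the colors satisfy $\pi(\tau(y_i))=\sigma(x_i)$. Some permutation satisfies this for both $i=1$ and $i=2$. So some permutation satisfies it for no $i$, contradicting (4).

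\medskip

{\it Case} 2. $j=3$.

Let $Z=\{z\}$. By (3)$(b)$ and (3)$(a)$, choose $\sigma,\tau$ such that
$$\sigma(z)=\tau(z)=1,\qquad 1\notin\{\sigma(x_1),\sigma(x_2),\tau(y_3)\},\qquad \tau(y_1)\ne\tau(y_2).$$
Let $\Pi_i$ be the set of permutations $\pi$ of the colors with $\pi(1)=1$ and $\pi(\tau(y_i))=\sigma(x_i)$. Then $|\Pi_i|\le 2$ for each $i$. By (4), the three sets cover all six permutations that fix 1. Hence they are disjoint and nonempty, and none of the colors $\sigma(x_i),\tau(y_i)$ is 1. Disjointness then implies that, for $i\ne l$, exactly one of the equalities $\sigma(x_i)=\sigma(x_l)$ and $\tau(y_i)=\tau(y_l)$ holds.

Thus $\sigma(x_1)=\sigma(x_2)$. Also $\sigma(x_3)=\sigma(x_1)$, since otherwise $\tau(y_1)=\tau(y_3)=\tau(y_2)$. By (3)$(c)$, $G[B\cup Z]$ has a coloring $\tau'$ that misses a color on $Y$. After permuting colors, $\tau'(z)=1$ and the missing color is $\sigma(x_1)$. Now $\sigma$ and $\tau'$ contradict (4).

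\medskip

{\it Case} 3. $j=2$.

Let $Z=\{z_1,z_2\}$, and consider only colorings that give $z_1,z_2$ the colors $1,2$, respectively. Let $P$ be the set of pairs $(\sigma(x_1),\sigma(x_2))$, and let $Q$ be the set of pairs $(\tau(y_1),\tau(y_2))$. Both sets are invariant under the exchange of colors 3 and 4. By (3)$(b)$, they are nonempty and no coordinate is always 1 or always 2. Hence no coordinate is constant on $P$ or on $Q$.

It follows that $P$ contains pairs $(a,b)$ and $(a',b')$ with $a\ne a'$ and $b\ne b'$. By (4), every pair in $Q$ agrees with each of these in some coordinate. So $Q=\{(a,b'),(a',b)\}$ and, by (4) again, $P=\{(a,b),(a',b')\}$. By invariance, the sets $\{a,a'\}$ and $\{b,b'\}$ are both $\{1,2\}$ or both $\{3,4\}$. Therefore one of $P,Q$ consists only of pairs with equal coordinates. But by (3)$(a)$, each of $P,Q$ contains a pair with distinct coordinates. This contradiction completes the proof. \qed

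\begin{thebibliography}{99}

\bibitem{AH89} K. Appel and W. Haken, {\it Every Planar Map Is Four Colorable}, Contemp. Math. 98, Amer. Math. Soc., 1989.

\bibitem{Meta} H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, and D. M. Thilikos, (Meta) kernelization, {\it J. ACM} 63 (2016).

\bibitem{Ca79} P. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, {\it J. Combin. Theory Ser. B} 26 (1979).

\bibitem{FLST} F. V. Fomin, D. Lokshtanov, S. Saurabh, and D. M. Thilikos, Bidimensionality and kernels, {\it SIAM J. Comput.} 49 (2020).

\bibitem{Dom} A. Gir\~ao, F. Illingworth, B. Mohar, S. Norin, R. Steiner, Y. Tamitegama, J. Tan, D. R. Wood, and J. H. Yip, The dominating 4-colour theorem, arXiv:2605.10112.

\bibitem{HKY} K. Hayashi, K. Kawarabayashi, and Y. Yoo, Chasing tripods to obtain a rooted subdivision, {\it SIAM J. Discrete Math.} (2025).

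\bibitem{KSC} D. He, Y. Wang, and X. Yu, The Kelmans--Seymour conjecture I--IV, {\it J. Combin. Theory Ser. B} 144 (2020).

\bibitem{KSZ} R. Krakovski, D. C. Stephens, and X. Zha, Subdivisions of $K_5$ in graphs embedded on surfaces with face-width at least 5, {\it J. Graph Theory} 74 (2013).

\bibitem{PT18} L. Postle and R. Thomas, Hyperbolic families and coloring graphs on surfaces, {\it Trans. Amer. Math. Soc. Ser. B} 5 (2018).

\bibitem{RSST} N. Robertson, D. Sanders, P. Seymour, and R. Thomas, The four-colour theorem, {\it J. Combin. Theory Ser. B} 70 (1997).

\bibitem{RS86} N. Robertson and P. Seymour, Graph minors II. Algorithmic aspects of tree-width, {\it J. Algorithms} 7 (1986).

\bibitem{RST94} N. Robertson, P. Seymour, and R. Thomas, Quickly excluding a planar graph, {\it J. Combin. Theory Ser. B} 62 (1994).

\bibitem{Se80} P. Seymour, Disjoint paths in graphs, {\it Discrete Math.} 29 (1980).

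\bibitem{Su16} Y. Sun and X. Yu, On a coloring conjecture of Haj\'os, {\it Graphs Combin.} 32 (2016).

\bibitem{Th05} C. Thomassen, Some remarks on Haj\'os' conjecture, {\it J. Combin. Theory Ser. B} 93 (2005).

\bibitem{To74} B. Toft, On critical subgraphs of colour-critical graphs, {\it Discrete Math.} 7 (1974).

\bibitem{XXYY19} Q. Xie, S. Xie, X. Yu, and X. Yuan, Wheels in planar graphs and Haj\'os graphs, arXiv:1911.10464.

\bibitem{XXYY20} Q. Xie, S. Xie, X. Yu, and X. Yuan, 4-Separations in Haj\'os graphs, arXiv:2004.12468.

\bibitem{Yu06} X. Yu and F. Zickfeld, Reducing Haj\'os' 4-coloring conjecture to 4-connected graphs, {\it J. Combin. Theory Ser. B} 96 (2006).

\end{thebibliography}

\end{document}
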